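\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pD}{\mathrm{p}^D}
\newcommand{\ph}{\widehat{\mathrm{p}}}
\newcommand{\td}{\tau_\partial}
\newcommand{\jp}{\langle p\rangle}

\title{Two-sided estimates for the absorbed kinetic Fokker--Planck equation\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pD_t(x,y)$ be the transition density of the underdamped Langevin process absorbed outside of $D=\OO\times\R^d$. Here $d\geq1$, $\OO$ is a bounded domain with continuous boundary, and the force is bounded and measurable. We prove that $\pD_t$ is comparable on all of $D\times D$ to the product of the two principal eigenvectors, with constants $\ee^{\pm C/t^3}$ in small time. This order is optimal. Uniform conditional ergodicity follows. In $\mathcal C^{1,1}$ domains we identify the boundary profile of the eigenvectors, including at exiting velocities. We also compute their rate of decay at large velocities, and show that a stretched exponential correction, absent in dimension one, appears in the ball.
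\end{abstract}

\section{Introduction}

Consider the \emph{underdamped Langevin process} $X_t=(q_t,p_t)\in\R^d\times\R^d$ defined by
\begin{equation}\label{eq:sde}
\left\{\begin{aligned}
&\dd q_t=p_t\,\dd t,\\
&\dd p_t=F(q_t)\,\dd t-\gamma p_t\,\dd t+\sigma\,\dd B_t .
\end{aligned}\right.
\end{equation}
With $d=3N$, it describes the positions and velocities of $N$ particles in a heat bath. A metastable state is modelled by a cylinder $D=\OO\times\R^d$, where $\OO$ is a bounded domain. We write $\td=\inf\{t>0:q_t\notin\OO\}$, and $\pD_t$ for the transition density of the process absorbed at time $\td$.

This paper concerns \emph{two-sided estimates} of the form
\begin{equation}\label{eq:intro}
\forall x,y\in D,\qquad c_t'\,\phi(x)\psi(y)\leq \pD_t(x,y)\leq c_t\,\phi(x)\psi(y),
\end{equation}
with $c_t,c_t'>0$. For symmetric semigroups this is the intrinsic ultracontractivity of Davies and Simon~\cite{DS}. For Brownian motion it holds in very rough domains~\cite{Davis,BB,Aik}. For the process~\eqref{eq:sde}, Ramil~\cite[Theorem~2.3]{Ram} proved~\eqref{eq:intro} when $d=1$ and $F$ is smooth, with explicit functions and unspecified constants $c_t,c'_t$. He deduced that the law conditioned on survival converges to the quasi-stationary distribution uniformly in the initial law; see also~\cite{Tough}. His proof uses exact formulas for integrated Brownian motion in an interval. For $d\geq2$ he reduced~\eqref{eq:intro} to an estimate on $\PP_x(\td>t)$, which he left as a hypothesis~\cite[Proposition~2.9]{Ram}.

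Two kinds of results are available for $d\geq2$. Exponential convergence to the quasi-stationary distribution is proved in~\cite{LRR2,GNW}, and in~\cite{CLRRV} for rough coefficients and domains. The prefactor there depends on the initial law and is unbounded. On the analytic side, the local boundary regularity of solutions is now well understood~\cite{HJV,HLW,RW,Zhu,KW1,KW2}. The closest results are due to Kim and Weidner~\cite{KW1,KW2}, who allow variable diffusion coefficients. In smooth domains they compare nonnegative solutions with an explicit profile near the grazing set, and they prove boundary Harnack estimates of optimal order. These comparisons exclude the boundary layer in which the velocity points outwards. This cannot be avoided in a local statement: in that layer, the quotient of two nonnegative local solutions may be unbounded~\cite{KW2}. The estimate~\eqref{eq:intro} has to hold in this layer, and for unbounded velocities. To our knowledge it was not known in any domain of dimension $d\geq2$.

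We prove~\eqref{eq:intro} in every dimension, for bounded measurable $F$, as soon as $\partial\OO$ is locally a continuous graph. We also find the optimal order of $\log c_t$ and $\log c_t'$, which is new for $d=1$ as well. We then describe $\phi$ and $\psi$ at the boundary and at large velocities.

The proof of~\eqref{eq:intro} uses no explicit solution. A Cameron--Martin shift pushes the surviving trajectories into a compact subset of $\OO$. This gives an inequality $\PP_x(\td>t)^M\leq\ee^{C/t^3}\phi(x)$ with a large power $M$, in the spirit of Wang's Harnack inequality~\cite{Wang}. The inequality says that the process cannot stay long where $\phi$ is small, and we use this to lower the power to $M=1$. That step is a version of the box argument of Bass and Burdzy~\cite{BB}, in the parabolic form of Aikawa~\cite{Aik}.

\medskip
\noindent\textbf{Notations.} For $x=(q,p)$ we set $x^\dagger=(q,-p)$, $f^\dagger(x)=f(x^\dagger)$ and $\jp=(1+|p|^2)^{1/2}$. The letters $c,C$ denote positive constants which may change from line to line. They may depend on $\OO,F,\gamma,\sigma$, but not on $t,x,y$.

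\section{Main results}

\subsection{Model}

Let $d\geq1$, $\gamma\in\R$, $\sigma>0$, and let $F:\R^d\to\R^d$ be bounded and measurable. By Girsanov's theorem, \eqref{eq:sde} has a unique weak solution, which is a strong Markov process. Its law when started from $x$ is $\PP_x$, and $P^D_tf(x)=\EE_x[f(X_t)\mathbf 1_{\td>t}]$.

The set $\OO\subset\R^d$ is nonempty, open, bounded and connected. Unless stated otherwise, it has the \emph{segment property}:
\begin{itemize}
\item[\textbf{(S)}] every $z\in\overline\OO$ has an open neighbourhood $U_z$ and a vector $e_z$ such that $(\overline\OO\cap U_z)+se_z\subset\OO$ for all $s\in(0,1]$.
\end{itemize}
For $z\in\OO$ we take $U_z=\OO$ and $e_z=0$. Property (S) holds if, near each boundary point, $\OO$ is the region above the graph of a continuous function in suitable coordinates. In particular it holds for Lipschitz and H\"older domains.

The next proposition is known for smooth data~\cite{LRR1,LRR2}; see also~\cite{CLRRV}. We prove it in our setting in Section~\ref{sec:density}, without using (S).

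\begin{proposition}[Density and eigenvectors]\label{prop:basic}
For $t>0$, $P^D_t$ has a bounded, continuous and positive kernel $\pD_t$ on $D\times D$. There exist $\lambda_0>0$ and bounded, continuous, positive functions $\phi,\psi$ on $D$, with $\sup\phi=1$ and $\int_D\psi=1$, such that for all $t>0$,
$$P^D_t\phi=\ee^{-\lambda_0t}\phi,\qquad \int_D\psi(x)\pD_t(x,\cdot)\,\dd x=\ee^{-\lambda_0t}\psi .$$
\end{proposition}

The measure $\mu(\dd x)=\psi(x)\dd x$ is the quasi-stationary distribution.

\subsection{Two-sided estimates and boundary behaviour}

\begin{theorem}[Two-sided estimates]\label{thm:main}
There exists $C>0$ such that for all $t>0$ and all $x,y\in D$,
\begin{equation}\label{eq:main}
C^{-1}\ee^{-C/t^3}\;\leq\;\frac{\ee^{\lambda_0t}\,\pD_t(x,y)}{\phi(x)\psi(y)}\;\leq\;C\,\ee^{C/t^3}.
\end{equation}
Moreover, there exists $c>0$ such that, for small $t$, the supremum of this ratio over $D\times D$ is at least $\ee^{c/t^3}$ and its infimum is at most $\ee^{-c/t^3}$.
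\end{theorem}

To make~\eqref{eq:main} explicit we use, as in~\cite{Ram}, the harmonic function $h$ of integrated Brownian motion on the half-line. The following facts come from~\cite{IW} and~\cite[Lemma~2.1, Sections~3 and~5]{GJW}, and are collected in~\cite[Section~2.2]{Ram}. For $\delta>0$ and $v\in\R$ one has $h(\delta,v)=\delta^{1/6}g(v/\delta^{1/3})$, where $g$ is a positive analytic function given by confluent hypergeometric functions. It satisfies
\begin{equation}\label{eq:h}
v\,\partial_\delta h+\tfrac12\partial_v^2h=0,\qquad
g(z)\underset{z\to+\infty}{\sim}\sqrt z,\qquad
g(z)\underset{z\to-\infty}{\sim}c\,|z|^{-5/2}\ee^{-2|z|^3/9}.
\end{equation}
If $W$ is a real Brownian motion, then for a universal constant $c$,
\begin{equation}\label{eq:hlim}
h(\delta,v)=c\lim_{t\to\infty}t^{1/4}\,\PP\Big(\forall s\leq t,\ \delta+sv+\int_0^sW_u\,\dd u>0\Big).
\end{equation}
For $q\in\OO$, let $\delta(q)=\mathrm{dist}(q,\partial\OO)$, and let $n(q)$ be the unit vector pointing to $q$ from a nearest boundary point (any choice will do). Define
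$$H(q,p)=h\big(\delta(q),\,n(q)\cdot p/\sigma^{2/3}\big).$$

\begin{theorem}[Boundary profile]\label{thm:boundary}
Assume that $\partial\OO$ is $\mathcal C^{1,1}$. There exists $C>0$ such that for all $(q,p)\in D$,
\begin{equation}\label{eq:profile}
C^{-1}\ee^{-C|p|^3}H(q,p)\leq\phi(q,p)\leq C\ee^{C|p|^3}H(q,p),
\end{equation}
and $\psi(q,-p)$ satisfies the same bounds. Consequently, for all $t>0$ and $(q,p),(q',p')\in D$,
$$\left|\log\frac{\ee^{\lambda_0t}\,\pD_t(q,p,q',p')}{H(q,p)H(q',-p')}\right|\leq C\big(1+t^{-3}+|p|^3+|p'|^3\big).$$
\end{theorem}

\begin{remark}[Order of vanishing]
For bounded velocities these estimates are sharp up to constants. Put $v=n(q)\cdot p$. Near a grazing point, in the region $v\geq-\delta^{1/3}$, the density is of exact order $\delta^{1/6}+|v|^{1/2}$, in agreement with~\cite{KW1,KW2}. In the layer $v<-\delta^{1/3}$, where those comparisons do not apply, it is of exact order $\delta|v|^{-5/2}\exp(-2|v|^3/(9\sigma^2\delta))$.
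\end{remark}

Neither theorem holds without its assumption on $\OO$.

\begin{proposition}[Counterexamples]\label{prop:counter}\
\begin{enumerate}
\item[(i)] For $d\geq2$ there is a bounded connected open set $\OO$ for which~\eqref{eq:intro} fails at every $t>0$.
\item[(ii)] Let $d=2$, $F=0$, $\gamma=0$, $\sigma=1$ and $\alpha\in(0,1)$. There is a convex $\mathcal C^{1,\alpha}$ domain in which $\inf_{|p|\leq2}\phi/H=0$.
\end{enumerate}
\end{proposition}

At large velocities, $\phi$ depends on the whole geometry of $\OO$ through the action
$$S(q,p)=\inf\Big\{\frac1{2\sigma^2}\int_0^\infty|\ddot\omega|^2\,\dd t\;:\;\omega\in H^2_{\rm loc}(\R_+;\R^d),\ \omega(0)=q,\ \dot\omega(0)=p,\ \omega(\R_+)\subset\overline\OO\Big\}.$$

\begin{theorem}[Large velocities]\label{thm:large}\
\begin{enumerate}
\item[(i)] For all $(q,p)\in D$, $\;R^{-3}\log\phi(q,Rp)\to-S(q,p)$ as $R\to\infty$.
\item[(ii)] Let $\OO$ be the unit ball, $d\geq2$, $F=0$, $\gamma=0$ and $\sigma=1$. There exists $(q,p)\in D$ such that for large $R$,
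$$\ee^{-CR^{3/5}}\leq\ee^{R^3S(q,p)}\phi(q,Rp)\leq\ee^{-cR^{3/5}}.$$
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with dimension one]
In an interval and for $p\neq0$, the quantity in (ii) is of order $R^{-5/2}$ by~\cite{Ram}. The one-dimensional form of $\phi$, a power times $\ee^{-S}$, is therefore false in the ball. For $d\geq2$ we do not obtain a closed formula comparable to $\phi$ on all of $D$.
\end{remark}

\subsection{Long-time asymptotics}

\begin{theorem}[Uniform conditional ergodicity]\label{thm:long}
There exist $\alpha,C>0$ such that for all $t\geq1$ and $x,y\in D$,
$$\Big|\ee^{\lambda_0t}\pD_t(x,y)-\frac{\phi(x)\psi(y)}{\int_D\phi\psi}\Big|\leq C\ee^{-\alpha t}\phi(x)\psi(y).$$
Moreover, for all $t\geq1$, every probability measure $\theta$ on $D$ and every $f\in\mathrm L^1(\mu)$,
$$\Big|\EE_\theta[f(X_t)\mid\td>t]-\int_Df\,\dd\mu\Big|\leq C\ee^{-\alpha t}\|f\|_{\mathrm L^1(\mu)}.$$
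\end{theorem}

Section~\ref{sec:exit} compares the survival probability with $\phi$. Section~\ref{sec:two} deduces the theorems above. Dividing $q$ and $p$ by $\sigma$, we may and do assume that $\sigma=1$.

\section{First exit time probability estimates}\label{sec:exit}

The aim of this section is the following estimate.

\begin{proposition}[Survival probability]\label{prop:exit}
There exists $C>0$ such that for all $t\in(0,1]$ and $x\in D$,
$$\ee^{-\lambda_0t}\phi(x)\leq\PP_x(\td>t)\leq\ee^{C/t^3}\phi(x).$$
\end{proposition}

We work on the canonical path space, with its filtration $(\mathcal F_t)$. A tilde marks the objects obtained by replacing $\gamma$ with $-\gamma$; every statement proved for $\PP_x$ also applies to $\widetilde\PP_x$. Let $\QQ_x$ be the law for $F=0$ and $\gamma=0$, and let $\ph_t$ be its Gaussian transition density. With $b(q,p)=F(q)-\gamma p$, we have $\PP_x=Z_t\,\QQ_x$ on $\mathcal F_t$, where
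$$Z_t=\exp\Big(\int_0^tb(X_s)\cdot\dd p_s-\frac12\int_0^t|b(X_s)|^2\,\dd s\Big).$$

\subsection{Two pathwise estimates}

\begin{lemma}[Velocity increments]\label{lem:speed}
Let $x=(q,p)\in D$. If $R,s>0$ and $s(\|F\|_\infty+|\gamma|(|p|+R))\leq R/2$, then
\begin{equation}\label{eq:incr}
\PP_x\Big(\sup_{u\leq s}|p_u-p|\geq R\Big)\leq2d\,\ee^{-R^2/(8ds)}.
\end{equation}
Moreover, there exist $\ell,c_1,R_*>0$ such that
\begin{equation}\label{eq:fast}
\PP_x(\td>\ell/|p|)\leq\ee^{-c_1|p|^3}\qquad\text{whenever }|p|\geq R_*.
\end{equation}
\end{lemma}

\begin{proof}
Until $|p_u-p|$ reaches $R$, the drift contributes at most $R/2$ on $[0,s]$. The event in~\eqref{eq:incr} thus forces $\sup_{u\leq s}|B_u|\geq R/2$, which gives the bound. Now take $\ell=2\,\mathrm{diam}\,\OO$, $R=|p|/2$ and $s=\ell/|p|$. The condition holds for large $|p|$. Outside the event in~\eqref{eq:incr} we have $|q_s-q|>\ell/2$, hence $\td\leq s$.
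\end{proof}

For $A\in\mathcal F_s$ and $w\in H^2([0,s];\R^d)$ with $w(0)=\dot w(0)=0$, let $A+w$ be the image of $A$ under $(q_u,p_u)_{u\leq s}\mapsto(q_u+w(u),p_u+\dot w(u))_{u\leq s}$.

\begin{lemma}[Shift of trajectories]\label{lem:shift}
Let $s\leq2$ and $R\geq1$. Assume that $|\dot w|\leq R$ and that $\sup_{u\leq s}|p_u|\leq R$ on $A$. Then
$$\max\big(\PP_x(A),\QQ_x(A)\big)^8\leq\exp\Big(CR^2+2\int_0^s|\ddot w|^2\Big)\,\PP_x(A+w).$$
\end{lemma}

\begin{proof}
Stop $Z$ when $|p_u|$ exceeds $2R$. This changes nothing on $A$ or on $A+w$, and before that time $|b|\leq CR$. The Cauchy--Schwarz inequality gives
$$\PP_x(A)^2\leq\ee^{CR^2}\QQ_x(A),\qquad\QQ_x(A+w)^2\leq\ee^{CR^2}\PP_x(A+w).$$
Applied to the Cameron--Martin density, it also gives $\QQ_x(A)^2\leq\exp(\int_0^s|\ddot w|^2)\,\QQ_x(A+w)$. The lemma follows from these three inequalities.
\end{proof}

\subsection{Absorbed transition density: proof of Proposition~\ref{prop:basic}}\label{sec:density}

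For smooth data, the duality relation below is~\cite[Theorem~6.2]{LRR1}.

\begin{lemma}[Density and duality]\label{lem:density}
The operator $P^D_t$ has a bounded continuous kernel $\pD_t$ on $D\times D$, with $\pD_t\leq Ct^{-2d}$ for $t\leq1$. It satisfies the Chapman--Kolmogorov relation, and
\begin{equation}\label{eq:dual}
\pD_t(x,y)=\ee^{d\gamma t}\,\widetilde{\mathrm p}^D_t(y^\dagger,x^\dagger).
\end{equation}
Moreover, uniformly for $x$ in compact subsets of $D$,
\begin{equation}\label{eq:tv}
\big\|\PP_x(X_s\in\cdot\,,\td>s)-\QQ_x(X_s\in\cdot)\big\|_{TV}\underset{s\to0}{\longrightarrow}0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1}: We show that for measurable $f_1,f_2\geq0$,
\begin{equation}\label{eq:dualweak}
\int_Df_1\,P^D_tf_2=\ee^{d\gamma t}\int_Df_2^\dagger\,\widetilde P^D_tf_1^\dagger .
\end{equation}
We may take $f_1,f_2$ bounded with bounded support. Since $\ph_s(x,y)=\ph_s(y^\dagger,x^\dagger)$, the measure $\int\QQ_x\,\dd x$ is invariant under the reversal $(X_s)_{s\leq t}\mapsto(X^\dagger_{t-s})_{s\leq t}$. If $F$ is smooth, It\^o's formula gives
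$$\log Z_t=\Big[F(q_s)\cdot p_s-\frac\gamma2|p_s|^2\Big]_0^t+\frac{d\gamma t}2-\int_0^t\Big(p_s\cdot\nabla F(q_s)p_s+\frac12|F(q_s)-\gamma p_s|^2\Big)\dd s .$$
The reversal turns this into $d\gamma t+\log\widetilde Z_t$, which proves~\eqref{eq:dualweak}. In general, let $F_k$ be mollifications of $F$. On $\mathcal F_t$, the relative entropy of $\PP_x$ with respect to the law with force $F_k$ is $\frac12\EE_x\int_0^t|F-F_k|^2(q_s)\,\dd s$. It tends to $0$ because $q_s$ has a density. By Pinsker's inequality, \eqref{eq:dualweak} passes to the limit.

\textbf{Step 2}: When $F=0$, $X_t$ is Gaussian with a density bounded by a constant $C_t$, and $C_t\leq Ct^{-2d}$ for $t\leq1$. For general $F$, Girsanov's theorem and the Cauchy--Schwarz inequality give $|P^D_tf(x)|^2\leq\ee^{t\|F\|_\infty^2}C_t\|f\|_2^2$. Thus $P^D_t(x,\cdot)$ has a density $k_t(x,\cdot)$ with $\|k_t(x,\cdot)\|_2^2\leq\ee^{t\|F\|^2_\infty}C_t$. Set
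$$\pD_t(x,y)=\ee^{d\gamma t/2}\int_Dk_{t/2}(x,z)\,\widetilde k_{t/2}(y^\dagger,z^\dagger)\,\dd z .$$
This function satisfies the stated upper bounds. By~\eqref{eq:dualweak}, $\pD_t(x,\cdot)=k_t(x,\cdot)$ almost everywhere, for every $x$.

\textbf{Step 3}: By Pinsker's inequality, the norm in~\eqref{eq:tv} is at most $C\jp\sqrt s+\QQ_x(\td\leq s)$ for $s\leq1$. This proves~\eqref{eq:tv}. Hence $x\mapsto k_t(x,\cdot)\in\mathrm L^1$ is the locally uniform limit, as $s\to0$, of the continuous maps $x\mapsto\int_D\ph_s(x,z)k_{t-s}(z,\cdot)\,\dd z$. It is therefore continuous in $\mathrm L^1$, and also in $\mathrm L^2$ because $k_t$ is bounded. So $\pD_t$ is jointly continuous. Finally, \eqref{eq:dual} and the Chapman--Kolmogorov relation hold almost everywhere, and hence everywhere.
\end{proof}

\begin{lemma}[Interior lower bound]\label{lem:interior}
Let $K\subset\OO$ be compact. There exists $C_K$ such that for all $t\in(0,2]$ and all $x=(q,p)$, $y=(q',p')$ with $q,q'\in K$,
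$$\pD_t(x,y)\geq\exp\big(-C_K(t^{-3}+|p|^3+|p'|^3)\big).$$
\end{lemma}

\begin{proof}
Fix $q_*\in\OO$. There is $r>0$ such that each $q\in K$ is joined to $q_*$ by a polygonal line in $\{\delta\geq2r\}$ with a bounded number of segments. Let $V_s=\{(q,p):|q-q_*|\leq s^{3/2},\ |p|\leq s^{1/2}\}$.

\textbf{Step 1}: By scaling, $\ph_s\geq\kappa/|V_s|$ on $V_s\times V_s$ for some $\kappa>0$ independent of $s$. Let $x',y'\in V_s$. By~\eqref{eq:tv} and~\eqref{eq:dual}, for small $s$ the functions $\pD_s(x',\cdot)$ and $\pD_s(\cdot,y')$ are within $\kappa/8$ of $\ph_s(x',\cdot)$ and $\ph_s(\cdot,y')$ in $\mathrm L^1(V_s)$. Each of them is then at least $\kappa/(2|V_s|)$ on three quarters of $V_s$. So there is $s_0<r^{2/3}$ such that
$$\forall s\leq s_0,\ \forall x',y'\in V_s,\qquad\pD_{2s}(x',y')\geq\kappa^2/(8|V_s|)\geq1 .$$
Put $s=t\min(s_0/2,1/4)$ and $t'=t/2-s$. The Chapman--Kolmogorov relation and~\eqref{eq:dual} give
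$$\pD_t(x,y)\geq\ee^{d\gamma t'}\,\PP_x(X_{t'}\in V_s,\td>t')\;\widetilde\PP_{y^\dagger}(X_{t'}\in V_s,\td>t').$$

\textbf{Step 2}: It suffices to bound the first probability from below by $\ee^{-CR^3}$, where $R=|p|+2/t$. Let $a=\min(t'/2,r/|p|)\geq c/R$. On $[0,a]$ set $\omega(u)=q+u(1-u/a)^2p$. This path stays within distance $r$ of $q$ and ends at rest at $q$. On $[a,t']$ let $\omega$ follow the polygonal line to $q_*$, spending equal time on each segment and stopping at each vertex. This can be done with
$$\delta(\omega)\geq r,\qquad|\dot\omega|\leq CR,\qquad\int_0^{t'}|\ddot\omega|^2\leq CR^3 .$$
Let $A=\{\forall u\leq t',\ |q_u-q-up|\leq s^{3/2},\ |p_u-p|\leq s^{1/2}\}$ and $w(u)=\omega(u)-q-up$. Since $t'/s$ is fixed, $\QQ_x(A)$ is a positive constant. Moreover $A+w\subset\{X_{t'}\in V_s,\td>t'\}$. Lemma~\ref{lem:shift} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
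The kernel is positive by Lemma~\ref{lem:interior}. By~\eqref{eq:fast},
$$\iint(\pD_t)^2\leq\|\pD_t\|_\infty\int_D\PP_x(\td>t)\,\dd x<\infty,$$
so $P^D_t$ is compact on $\mathrm L^2(D)$. Jentzsch's theorem~\cite[Theorem~V.6.6]{Sch} states that the spectral radius of a compact operator with positive kernel is a positive simple eigenvalue, with an almost everywhere positive eigenvector. Let $\phi$ be this eigenvector for $P^D_1$. It is proportional to $P^D_1\phi$, so it is bounded, continuous and positive. The operators $P^D_t$ commute and contract $\mathrm L^\infty$, so simplicity gives $P^D_t\phi=\ee^{-\lambda_0t}\phi$ with $\lambda_0\geq0$.

The function $\widetilde\phi\leq C\widetilde P^D_11$ is integrable. Set $\psi=\widetilde\phi^\dagger/\int\widetilde\phi$. By~\eqref{eq:dual} it is a left eigenvector of $P^D_t$, and integrating against $\phi$ shows that its eigenvalue is $\ee^{-\lambda_0t}$. Finally $\ee^{-\lambda_0}=\int\psi\,P^D_11<1$.
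\end{proof}

We record three consequences. First,
\begin{equation}\label{eq:phiup}
\phi(x)\leq\ee^{\lambda_0t}\,\PP_x(\td>t),\qquad\text{so that}\qquad\phi(q,p)\leq C\ee^{-c_1|p|^3}.
\end{equation}
Second, for compact $K\subset\OO$, Lemma~\ref{lem:interior} gives
\begin{equation}\label{eq:philow}
\forall (q,p)\in K\times\R^d,\qquad\phi(q,p)\geq\ee^{-C_K\jp^3}.
\end{equation}
Third, $\phi(X_t)\mathbf 1_{t<\td}$ is a nonnegative supermartingale. Hence, for every stopping time $T$,
\begin{equation}\label{eq:super}
\EE_x[\phi(X_T)\mathbf 1_{T<\td}]\leq\phi(x).
\end{equation}

\subsection{A Harnack inequality with a power}

Fix a compact set $V\subset D$ of positive measure with $V^\dagger=V$.

\begin{proposition}[Harnack inequality with a power]\label{prop:power}
There exist an integer $M\geq1$ and $C_0\geq1$ such that for all $t\in(0,1]$, $x\in D$ and $y\in V$,
$$\PP_x(\td>t)^M\leq\ee^{C_0/t^3}\min\big(\pD_{2t}(x,y),\,\phi(x)\big).$$
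\end{proposition}

\begin{proof}
It is enough to prove the bound with $\pD_{2t}(x,y)$. The other one follows by integrating against $\phi(y)\,\dd y$ on $V$.

\textbf{Step 1}: \emph{Trajectories of bounded speed.} Cover $\overline\OO$ by finitely many balls $\mathrm B(z_i,r_i)$ such that $\overline{\mathrm B}(z_i,2r_i)\subset U_{z_i}$ and $r_i\leq1$. Let $r=\min_ir_i$. By (S),
$$K=\bigcup_i\Big(\big(\overline\OO\cap\overline{\mathrm B}(z_i,2r_i)\big)+e_{z_i}\Big)$$
is a compact subset of $\OO$. Let $R\geq1$, $s=r/(2R)$ and $A_R=\{\td>s,\ \sup_{u\leq s}|p_u|\leq2R\}$.

Start from a point $z\in D$ whose position lies in $\mathrm B(z_i,r_i)$. On $A_R$, the position stays in $\OO\cap\overline{\mathrm B}(z_i,2r_i)$ up to time $s$. Take $w(u)=(u/s)^2e_{z_i}$, so that $|\dot w|\leq CR$ and $\int_0^s|\ddot w|^2\leq CR^3$. By (S), the shifted trajectories satisfy
$$\td>s,\qquad q_s\in K,\qquad|p_s|\leq CR .$$
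We apply Lemma~\ref{lem:shift} on $[0,s]$, and Lemma~\ref{lem:interior} after time $s$. This gives a constant $C_1$ such that
\begin{equation}\label{eq:step1}
\forall z\in D,\ \forall y\in V,\ \forall u\in[2s,2],\qquad\PP_z(A_R)^8\leq\ee^{C_1R^3}\pD_u(z,y).
\end{equation}

\textbf{Step 2}: \emph{Decomposition according to the speed.} Let $x=(q,p)$ and $a=\max(R_*,2\ell,2)$. For $k\geq0$ set
$$R_k=2^k\max(|p|,a/t),\qquad s_k=r/(2R_k),$$
so that $\sum_ks_k\leq t/2$. Let $T_0=0$, and $T_k=\inf\{u:|p_u|=R_k\}$ for $k\geq1$. The velocity is bounded on $[0,t]$, so there is a smallest $k$ with $T_{k+1}>T_k+s_k$. For this $k$ we have $T_k\leq t/2$. By the strong Markov property,
\begin{equation}\label{eq:decomp}
\PP_x(\td>t)\leq\sum_{k\geq0}\EE_x\big[f_k(X_{T_k})\mathbf 1_{E_k}\big],
\end{equation}
where $E_k=\{T_k\leq t/2,\ T_k<\td\}$ and $f_k(z)=\PP_z(A_{R_k}\cap\{\td>t/2\})$.

\textbf{Step 3}: \emph{Conclusion.} On $E_k$ we have the two bounds
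$$f_k(X_{T_k})^8\leq\ee^{C_1R_k^3}\,\pD_{2t-T_k}(X_{T_k},y),\qquad f_k(X_{T_k})\leq\ee^{c_1(a/t)^3-c_1R_k^3}.$$
The first is~\eqref{eq:step1}. The second is trivial if $R_k=a/t$. Otherwise $|p_{T_k}|=R_k$, and it follows from~\eqref{eq:fast} since $\ell/R_k\leq t/2$. Choose an integer $M\geq8+(C_1+1)/c_1$. Then, on $E_k$,
$$f_k(X_{T_k})^M\leq\ee^{C/t^3-R_k^3}\,\pD_{2t-T_k}(X_{T_k},y).$$
By the strong Markov property, $\EE_x[\pD_{2t-T_k}(X_{T_k},y)\mathbf 1_{E_k}]\leq\pD_{2t}(x,y)$ for almost every $y\in D$. Both sides are continuous in $y$, so this holds for every $y$. Since $R_k^3\geq8^k$, Jensen's inequality gives
$$\EE_x\big[f_k(X_{T_k})\mathbf 1_{E_k}\big]\leq\ee^{-8^k/M}\big(\ee^{C/t^3}\pD_{2t}(x,y)\big)^{1/M}.$$
Summing over $k$ in~\eqref{eq:decomp} concludes the proof.
\end{proof}

\subsection{Removing the power: proof of Proposition~\ref{prop:exit}}

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
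The lower bound is~\eqref{eq:phiup}. For $j\geq0$ define
$$t_j=2^{-j/3}t,\qquad N_j=2C_0/t_j^3=2^jN_0,\qquad\pi_j=\td\wedge\inf\{u\geq0:\phi(X_u)\geq\ee^{-N_j}\}.$$
Let $z\in D$. If $\phi(z)\geq\ee^{-N_j}$, then $\pi_j=0$ under $\PP_z$. Otherwise, Proposition~\ref{prop:power} gives $\PP_z(\td>t_j)^M\leq\ee^{-N_j/2}$. In both cases $\PP_z(\pi_j>t_j)\leq\ee^{-N_j/(2M)}$. Applying the Markov property $6M$ times, we get
\begin{equation}\label{eq:box}
\sup_{z\in D}\PP_z(\pi_j>6Mt_j)\leq\ee^{-3N_j}.
\end{equation}
On the other hand, \eqref{eq:super} gives
\begin{equation}\label{eq:reach}
\PP_x(\pi_j<\td)\leq\ee^{N_j}\phi(x).
\end{equation}

Let $\theta_j=6M\sum_{i\geq j}t_i$. Then $\theta_0=\kappa t$ for a constant $\kappa>1$. Suppose that $\pi_0=\td>\theta_0$. Since $\phi(x)>0$, we have $\pi_j=0$ for large $j$. So there is a largest $j$ with $\pi_j>\theta_j$. For this $j$,
$$\pi_{j+1}\leq\theta_{j+1}<\td\qquad\text{and}\qquad\pi_j>\pi_{j+1}+6Mt_j .$$
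The strong Markov property at $\pi_{j+1}$, \eqref{eq:box} and~\eqref{eq:reach} now give
$$\PP_x(\td>\kappa t)\leq\PP_x(\pi_0<\td)+\sum_{j\geq0}\ee^{-3N_j}\,\PP_x(\pi_{j+1}<\td)\leq\Big(\ee^{N_0}+\sum_{j\geq0}\ee^{-N_j}\Big)\phi(x).$$
The bracket is at most $\ee^{C/t^3}$. It remains to replace $t$ by $t/\kappa$.
\end{proof}

\section{Two-sided estimates, boundary behaviour and long-time asymptotics}\label{sec:two}

\subsection{Proof of Theorem~\ref{thm:main}}

We pass from the survival probability to the density by the Chapman--Kolmogorov relation and duality, as in~\cite[Proposition~2.9]{Ram}. It suffices to treat $t\leq1$. For $t>1$, apply $P^D_{t-1}$ to the estimate at time $1$.

\medskip
\noindent\textbf{Upper bound.} Split $[0,t]$ into three equal parts and bound the middle kernel by $Ct^{-2d}$. By~\eqref{eq:dual} and Proposition~\ref{prop:exit}, there is $C_2$ such that
$$\pD_t(x,y)\leq Ct^{-2d}\,\PP_x(\td>t/3)\,\widetilde\PP_{y^\dagger}(\td>t/3)\leq\ee^{C_2/t^3}\phi(x)\psi(y).$$

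\noindent\textbf{Lower bound.} Let $\eta=\frac12\ee^{-\lambda_0-C_2/t^3}$. By the upper bound, the set $\{\phi<\eta\}$ contributes at most $\frac12\ee^{-\lambda_0}\phi(x)$ to the integral $\int_D\pD_t(x,z)\phi(z)\,\dd z=\ee^{-\lambda_0t}\phi(x)$. Since $\phi\leq1$, it follows that
$$\PP_x(\td>t,\ \phi(X_t)\geq\eta)\geq\tfrac12\ee^{-\lambda_0}\phi(x).$$
If $\phi(z)\geq\eta$ and $z'\in V$, then Proposition~\ref{prop:power} and~\eqref{eq:phiup} give $\pD_{2t}(z,z')\geq\ee^{-C_0/t^3}(\ee^{-\lambda_0}\eta)^M$. Hence
$$\forall x\in D,\ \forall z'\in V,\qquad\pD_{3t}(x,z')\geq\ee^{-C/t^3}\phi(x).$$
By~\eqref{eq:dual} we also have $\pD_{3t}(z',y)\geq\ee^{-C/t^3}\psi(y)$ for $z'\in V$ and $y\in D$. Integrating the product over $z'\in V$ gives $\pD_{6t}(x,y)\geq\ee^{-C/t^3}\phi(x)\psi(y)$. This proves~\eqref{eq:main}.

\medskip
\noindent\textbf{Optimality.} Let $\mathrm B(q_*,3r)\subset\OO$, and let $x=(q_*,p)$ with $|p|\leq r/t$. For small $t$, \eqref{eq:incr} with $R=r/t$ gives
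$$\PP_x\Big(\sup_{u\leq t}|q_u-q_*|\geq2r\Big)\leq2d\,\ee^{-c/t^3}.$$
If $|p|=r/t$, then $\int_D\pD_t(x,y)\,\dd y\geq1/2$, while $\phi(x)\leq C\ee^{-c_1r^3/t^3}$ by~\eqref{eq:phiup}. This proves the claim on the supremum. If $p=0$, the integral of $\pD_t(x,\cdot)$ over $\{|q'-q_*|>2r\}$ is at most $2d\,\ee^{-c/t^3}$. This set has positive $\mu$-measure, which proves the claim on the infimum.\qed

\subsection{Boundary profile: proof of Theorem~\ref{thm:boundary}}

We shall use two barriers of the form $H\ee^{\pm\Theta}$. Their drifts involve the function $m=\partial_vh/h$.

\begin{lemma}[Logarithmic derivative of $h$]\label{lem:m}
We have $m\geq0$ and $vm\leq1/2$. Moreover, there exist $c,\Lambda_0>0$ such that at every point where $\Lambda:=\log(1/h)\geq\Lambda_0$,
$$\text{either}\quad vm\leq-2\Lambda\qquad\text{or}\quad m\geq c\,\ee^{\Lambda/2}.$$
\end{lemma}

\begin{proof}
By~\eqref{eq:hlim}, $h$ is nondecreasing in both variables. By homogeneity, $3\delta\,\partial_\delta h+v\,\partial_vh=h/2$. This gives the first two claims.

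Wiener measure is log-concave, and the constraint in~\eqref{eq:hlim} is jointly convex in $(v,W)$. Hence $\log g$ is concave, and $G=g'/g$ is nonincreasing. By the monotone density theorem and~\eqref{eq:h}, $G(z)\sim\frac23z^2$ at $-\infty$, that is,
$$|z|G(z)\sim3\log(1/g(z))\qquad\text{as }z\to-\infty .$$
For $z>0$ we have $zG(z)\geq\log(g(2z)/g(z))$, which tends to $\frac12\log2$ at $+\infty$. Therefore $G\geq c/g^2$ on $\R_+$.

Put $z=v/\delta^{1/3}$. Then $m=\delta^{-1/3}G(z)$ and $\Lambda=\frac16\log(1/\delta)+\log(1/g(z))$. If $z\geq0$, then $m\geq c/h^2=c\,\ee^{2\Lambda}$. If $z<0$ and $\log(1/g(z))\leq\frac34\Lambda$, then $m\geq G(0)\delta^{-1/3}\geq G(0)\ee^{\Lambda/2}$. In the remaining case, $-z$ is large when $\Lambda_0$ is large, and $-vm=|z|G(z)\geq\frac83\cdot\frac34\Lambda=2\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Since $\psi^\dagger$ is proportional to $\widetilde\phi$, and in view of Theorem~\ref{thm:main}, it suffices to prove~\eqref{eq:profile}. Choose $\delta_0<\max\delta$ such that, on $\{\delta\leq\delta_0\}$, the function $\delta$ is $\mathcal C^1$ and $n=\nabla\delta$ is Lipschitz. Where $\delta\geq\delta_0$, both $\log\phi$ and $\log H$ are $O(\jp^3)$, by~\eqref{eq:philow} and~\eqref{eq:h}. We may therefore assume that $x=(q,p)$ with $\delta(q)<\delta_0$. Let $T=\inf\{t:\delta(q_t)=\delta_0\}$.

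\textbf{Step 1}: \emph{The barriers.} Write $v=n(q)\cdot p$. Before $T\wedge\td$, the map $t\mapsto n(q_t)$ is absolutely continuous, with derivative at most $C|p_t|$. Hence, for a fixed $\kappa>1$,
$$\dd\delta(q_t)=v_t\,\dd t,\qquad\dd v_t=\beta_t\,\dd t+n(q_t)\cdot\dd B_t,\qquad|\beta_t|\leq(\kappa-1)\langle p_t\rangle^2 .$$
By~\eqref{eq:h}, $\dd H(X_t)=H(X_t)\,m\,(\beta_t\,\dd t+n(q_t)\cdot\dd B_t)$. For $L>\kappa$ to be chosen large, set
$$\Theta=L\jp^3-\kappa v\jp^2\geq(L-\kappa)\jp^3,\qquad u^\pm=H\ee^{\pm\Theta}.$$
The drift of $\Theta(X_t)$ is $O(L\jp^4)$, and $\nabla_p\Theta=3L\jp p-\kappa\jp^2n-2\kappa vp$. Here and below, the constants in $O(\cdot)$ do not depend on $L$. By It\^o's formula, the drift of $u^\pm(X_t)$ is $\mathcal D^\pm u^\pm$, where
\begin{equation}\label{eq:drift}
\mathcal D^\pm=\pm m\big(3L\jp v-\xi^\pm\big)+\tfrac92L^2\jp^2|p|^2+O(L\jp^4),
\end{equation}
and $\xi^\pm=\kappa(\jp^2+2v^2)\mp\beta\geq1$.

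\textbf{Step 2}: \emph{Upper bound.} Where $u^+<1$ we have $\Lambda>(L-\kappa)\jp^3$, so Lemma~\ref{lem:m} applies if $L$ is large. In its first case,
$$\mathcal D^+\leq\big(-6L(L-\kappa)+\tfrac92L^2+CL\big)\jp^4 .$$
In its second case, using $vm\leq1/2$,
$$\mathcal D^+\leq-c\,\ee^{(L-\kappa)\jp^3/2}+CL^2\jp^4 .$$
For large $L$, both bounds are negative for all $p$. So $u^+(X_t)$ is a nonnegative supermartingale until $T'\wedge\td$, where $T'=T\wedge\inf\{t:u^+(X_t)\geq1\}$. On $\{T<\td\}$ we have $v_T\geq0$, hence $u^+(X_T)\geq h(\delta_0,0)$. Optional stopping gives $\PP_x(T'<\td)\leq Cu^+(x)$. By the lower bound of Theorem~\ref{thm:main},
$$\phi(x)\leq C\,\PP_x(\td>1,\ \delta(q_1)>\delta_0)\leq C\,\PP_x(T'<\td)\leq Cu^+(x).$$

\textbf{Step 3}: \emph{Lower bound.} By~\eqref{eq:drift}, $m\geq0$ and $vm\leq1/2$,
$$\mathcal D^-\geq\tfrac92L^2\jp^2|p|^2-CL\jp^4 .$$
For large $L$, this is bounded below by a constant $-C_L$. By~\eqref{eq:h}, $h(\delta,v)\leq C(\delta^{1/6}+\sqrt{v\vee0})$. So $u^-$ is bounded. If $L$ is large, \eqref{eq:philow} also gives $u^-\leq C\phi$ on $\{\delta=\delta_0\}$. On $\{\td<T\}$, the limit of $v_t$ as $t\uparrow\td$ is nonpositive, and so $u^-(X_t)\to0$. We stop the submartingale $\ee^{C_Lt}u^-(X_t)$ at $T\wedge\td\wedge1$ and obtain
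$$u^-(x)\leq C\,\EE_x[\phi(X_T)\mathbf 1_{T<\td}]+C\,\PP_x(\td>1)\leq C\phi(x),$$
by~\eqref{eq:super} and Proposition~\ref{prop:exit}. Since $\Theta\leq(L+\kappa)\jp^3$, Steps 2 and 3 prove~\eqref{eq:profile}.
\end{proof}

\subsection{Large velocities: proof of Theorem~\ref{thm:large}}

\begin{proof}[Proof of (i)]
Let $S_T$ be defined like $S(q,p)$, with $[0,T]$ in place of $\R_+$. The braking path of Lemma~\ref{lem:interior} shows that $S(q,p)<\infty$. By weak compactness and lower semicontinuity, $S_T\uparrow S(q,p)$ as $T\to\infty$. For $R\geq T$, Proposition~\ref{prop:exit} gives
$$\ee^{-CR^3/T^3}\leq\frac{\phi(q,Rp)}{\PP_{(q,Rp)}(\td>T/R)}\leq\ee^{\lambda_0}.$$
It therefore suffices to prove that $R^{-3}\log\PP_{(q,Rp)}(\td>T/R)\to-S_T$ for each $T$.

Under $\PP_{(q,Rp)}$, the path $q^R_t=q_{t/R}$ satisfies
$$\dot q^R_t=p+R^{-3/2}W_t+\int_0^t\big(R^{-2}F(q^R_s)-R^{-1}\gamma\dot q^R_s\big)\dd s$$
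for a Brownian motion $W$. By Gronwall's lemma, the integral is at most $C_TR^{-1}(1+R^{-3/2}\sup_{[0,T]}|W|)$ on $[0,T]$. This is exponentially negligible at speed $R^3$. By Schilder's theorem and exponential equivalence~\cite[Theorems~5.2.3 and~4.2.13]{DZ}, $q^R$ satisfies a large deviation principle in $\mathcal C^1([0,T])$. The speed is $R^3$, and the rate is $\frac12\int_0^T|\ddot\omega|^2$ on paths starting from $(q,p)$.

It remains to check that paths in $\OO$ and paths in $\overline\OO$ give the same infimum. Let $\omega$ be a path in $\overline\OO$ with finite action. Take a finite smooth partition of unity $(\chi_i)$ on $[0,T]$ and points $z_i$ with $\omega(\operatorname{supp}\chi_i)\subset U_{z_i}$. We may arrange that $z_0=q$ and that $\chi_0=1$ near $0$. Put $\omega_\varepsilon=\omega+\varepsilon\sum_i\chi_ie_{z_i}$. For small $\varepsilon$, adding the terms one at a time and using (S) shows that $\omega_\varepsilon$ stays in $\OO$. It starts from $(q,p)$, and its action tends to that of $\omega$.
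\end{proof}

\begin{proof}[Proof of (ii)]
\textbf{Step 1}: \emph{A path sliding along the sphere.} Identify a coordinate plane with $\mathbb C$. For $t\geq1$ let $\zeta(t)=\ee^{\mathrm i\log t}$. Then
$$|\ddot\zeta|=\sqrt2\,t^{-2},\qquad|\zeta^{(3)}|=\sqrt{10}\,t^{-3},\qquad\zeta^{(4)}=-10\,t^{-4}\zeta .$$
For $t<1$, let $\zeta(t)$ be the sum of $(t-1)^3$ and the Taylor polynomial of order $3$ of $\ee^{\mathrm i\log t}$ at $1$. Then $|\zeta(t)|^2=1+2(t-1)^3+O((t-1)^4)$, so $|\zeta|<1$ on $[a,1)$ for some $a\in(0,1)$. The path $\zeta$ is $\mathcal C^2$, and in the sense of distributions
$$\zeta^{(4)}=-\zeta\,\nu,\qquad\nu=6\,\mathrm{Dirac}_1+10\,t^{-4}\mathbf 1_{t>1}\,\dd t .$$

Let $(q,p)=(\zeta(a),\dot\zeta(a))$, $I=\frac12\int_a^\infty|\ddot\zeta|^2$ and $T=a+R$. Let $Y_t=\int_0^{t-a}W_s\,\dd s$, where $W$ is a $d$-dimensional Brownian motion. By Proposition~\ref{prop:exit} at time $1$ and scaling, $\phi(q,Rp)$ is comparable to
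$$\Pi_R=\PP\big(\forall t\in[a,T],\ |q+(t-a)p+R^{-3/2}Y_t|<1\big).$$
We show that $-CR^{3/5}\leq\log\Pi_R+R^3I\leq-cR^{3/5}$ for large $R$. By (i) this implies $I=S(q,p)$, and (ii) follows.

\textbf{Step 2}: \emph{Upper bound.} We have $R^3\int_T^\infty|\ddot\zeta|^2\leq C$. The Cameron--Martin formula gives
$$\Pi_R\leq C\ee^{-R^3I}\,\EE\Big[\exp\Big(-R^{3/2}\int_a^T\ddot\zeta\cdot\dd\dot Y\Big)\mathbf 1_E\Big],\qquad E=\big\{|\zeta+R^{-3/2}Y|<1\text{ on }[a,T]\big\}.$$
Integrating by parts twice,
$$\int_a^T\ddot\zeta\cdot\dd\dot Y=\Xi-\int_{[1,T]}\zeta\cdot Y\,\dd\nu,\qquad\Xi=\ddot\zeta(T)\cdot\dot Y_T-\zeta^{(3)}(T)\cdot Y_T .$$
The centred Gaussian variable $R^{3/2}\Xi$ has bounded variance. On $E$ we have $\zeta\cdot Y\leq0$ on $[1,T]$, because $|\zeta|=1$ there. Since $\nu\geq\frac12\dd t$ on $[1,2]$, the Cauchy--Schwarz inequality yields
$$\Pi_R\leq C\ee^{-R^3I}\,\EE\Big[\exp\Big(-R^{3/2}\int_1^2|\zeta\cdot Y|\,\dd t\Big)\Big]^{1/2}.$$
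Cut $[1,2]$ into $N$ equal intervals $[t_j,t_{j+1}]$, and let $G_j=\int_{t_j}^{t_{j+1}}\zeta\cdot Y\,\dd t$. Given the past at time $t_j$, the variable $G_j$ is Gaussian with variance
$$\int_{t_j}^{t_{j+1}}\Big|\int_u^{t_{j+1}}(t-u)\zeta(t)\,\dd t\Big|^2\dd u\geq cN^{-5},$$
since $\operatorname{Re}\zeta\geq\cos(\log2)>0$ on $[1,2]$. The conditional expectation of $\exp(-R^{3/2}|G_j|)$ is thus at most $CN^{5/2}R^{-3/2}$. This is at most $\ee^{-1}$ if $N=\lfloor c'R^{3/5}\rfloor$ with $c'$ small. Hence $\Pi_R\leq C\ee^{-R^3I-N/2}$.

\textbf{Step 3}: \emph{Lower bound.} Let $\varepsilon=R^{-12/5}$ and $\zeta_R(t)=(1-\varepsilon(t-a)^2)\zeta(t)$. This path starts from $(q,p)$. On $[a,T]$ we have $\varepsilon(t-a)^2\leq1$, and
$$1-|\zeta_R(t)|\geq\max\big(1-|\zeta(t)|,\ \varepsilon(t-a)^2\big)\geq c\,\varepsilon t^2 .$$
The second derivative of $(t-a)^2\zeta$ is bounded, so $\frac12\int_a^T|\ddot\zeta_R|^2\leq I+C\varepsilon+C\varepsilon^2T\leq I+C\varepsilon$. We apply the Cameron--Martin formula with $\zeta_R$, and then Jensen's inequality on a symmetric event. This gives
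$$\Pi_R\geq\ee^{-R^3I-CR^{3/5}}\,\PP\big(\forall t\in[a,T],\ |Y_t|<cR^{-9/10}t^2\big).$$
The last event contains a finite intersection of the symmetric convex events
$$E_k=\Big\{\sup_{a\leq t\leq a+2^k}|Y_t|<\rho\,4^k\Big\},\qquad k\geq0,$$
where $\rho=c'R^{-9/10}$ with $c'$ small. For all $s>0$ we have $\PP_{(0,0)}(\td>s)\geq\ee^{-Cs}$. This follows from~\eqref{eq:incr} for small $s$, and from~\eqref{eq:phiup} otherwise. By scaling, $\PP(E_k)\geq\exp(-C\rho^{-2/3}2^{-k/3})$. The Gaussian correlation inequality~\cite{Royen} states that symmetric convex sets are positively correlated under a centred Gaussian measure. The intersection therefore has probability at least $\prod_k\PP(E_k)\geq\ee^{-CR^{3/5}}$.
\end{proof}

\subsection{Counterexamples: proof of Proposition~\ref{prop:counter}}

\begin{proof}[Proof of (i)]
We first note that for $d\geq2$, the position almost surely avoids any given point $z\neq q_0$. It suffices to check this under $\QQ_x$, on a bounded time interval, and on the event $\sup|p_u|\leq R$. A visit to $z$ then occurs at a time bounded away from $0$. It forces $|q_u-z|\leq R\eta$ at a nearby time $u\in\eta\mathbb N$. There are $O(1/\eta)$ such times, each with probability $O(\eta^d)$, and we let $\eta\to0$.

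Let $Q=(0,1)^d$. Take open cubes $Q_k$, $k\geq1$, outside $Q$ and with disjoint closures, each having one face inside a given face of $Q$. Let $z_k$ be the centre of that face of $Q_k$. Let $x_k$ be the centre of $Q_k$ with zero velocity. By Proposition~\ref{prop:basic} applied to $Q_k$, the number $a_k=\PP_{x_k}(\forall u\leq k,\ q_u\in Q_k)$ is positive. By the first paragraph, we can choose $\varepsilon_k$, less than a quarter of the side of $Q_k$, such that
$$\PP_{x_k}(\exists u\leq k,\ |q_u-z_k|\leq\varepsilon_k)\leq a_k/k .$$
The set $\OO=Q\cup\bigcup_k(Q_k\cup\mathrm B(z_k,\varepsilon_k))$ is open, bounded and connected. For $k\geq t$ we have $\PP_{x_k}(q_t\in Q\mid\td>t)\leq1/k$. If~\eqref{eq:intro} held at time $t$, these conditional probabilities would be bounded below.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\OO$ be a bounded convex $\mathcal C^{1,\alpha}$ domain which coincides near the origin with $\{(s_1,s_2):s_2>(s_1\vee0)^{1+\alpha}\}$. Let $l$ be an affine function, positive on $\OO$, with $|\nabla l|=1$. Then $l\geq\delta$ on $\OO$. By~\eqref{eq:h}, $h(l(q_t),\nabla l\cdot p_t)$ is a nonnegative local martingale up to $\td$. By Theorem~\ref{thm:main},
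$$h(l(q),\nabla l\cdot p)\geq\int_D\pD_1(q,p,q',p')\,h(\delta(q'),-|p'|)\,\dd q'\dd p'\geq c\,\phi(q,p),$$
with $c$ independent of $l$. Take $q=(-\varepsilon,\varepsilon)$ and $p=(1,-1)$, so that $H(q,p)=h(\varepsilon,-1)$. Let $l$ vanish on the tangent line at $(\varepsilon,\varepsilon^{1+\alpha})$, whose slope is $k=(1+\alpha)\varepsilon^\alpha$. Then $l(q)\sim\varepsilon$, $\nabla l\cdot p\to-1$, and
$$\frac{|\nabla l\cdot p|^3}{l(q)}=\frac{(1+k)^3}{\varepsilon(1+k^2)(1+2k-\varepsilon^\alpha)}=\frac1\varepsilon+(2+\alpha+o(1))\,\varepsilon^{\alpha-1}.$$
By~\eqref{eq:h}, $\phi(q,p)/H(q,p)\leq C\exp(-c\,\varepsilon^{\alpha-1})$, which tends to $0$ as $\varepsilon\to0$.
\end{proof}

\subsection{Long-time asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We use Doeblin's argument. Define a probability measure and a kernel by
$$\pi(\dd z)=\frac{\phi(z)\psi(z)}{\int_D\phi\psi}\,\dd z,\qquad\varrho_t(x,y)=\frac{\ee^{\lambda_0t}\pD_t(x,y)}{\phi(x)\psi(y)}\int_D\phi\psi .$$
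The kernel $\varrho_t$ has $\pi$-integral $1$ in each variable. By Theorem~\ref{thm:main}, $c\leq\varrho_t\leq C$ for $t\geq1$, with $c\in(0,1)$. The Chapman--Kolmogorov relation gives
$$\varrho_{t+1}(x,y)-1=\int_D\big(\varrho_1(x,z)-c\big)\big(\varrho_t(z,y)-1\big)\,\pi(\dd z).$$
Hence $\|\varrho_{t+1}-1\|_\infty\leq(1-c)\|\varrho_t-1\|_\infty$, which proves the first inequality.

Let $\theta$ be a probability measure on $D$, and set $\bar\varrho_t(y)=\int\varrho_t(x,y)\phi(x)\,\theta(\dd x)\big/\int\phi\,\dd\theta$. Then $\bar\varrho_t\geq c$ and $|\bar\varrho_t-1|\leq C\ee^{-\alpha t}$. Under $\PP_\theta(\,\cdot\mid\td>t)$, the law of $X_t$ has density $\bar\varrho_t/\int\bar\varrho_t\,\dd\mu$ with respect to $\mu$. This density is within $C\ee^{-\alpha t}$ of $1$, uniformly in $\theta$, which proves the second inequality.
\end{proof}

\end{document}
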